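\documentclass[a4paper,12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title{Transverse geometry determined by orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H05, 57R30, 53C12, 57P05}
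\keywords{Lie groupoids, singular foliations, diffeology, transverse equivalence}

\begin{abstract}
We ask how much of a second-countable Lie groupoid, or of a singular foliation, can be recovered from its diffeological orbit space. If every orbit closure is a minimal set, we show that the orbit space is a complete invariant of transverse equivalence: two such groupoids have diffeomorphic orbit spaces exactly when they are Morita equivalent to groupoids with the same base and the same orbits. With no hypothesis on the orbits, this remains true off a closed set that lies in countably many hypersurfaces and attracts other orbits. In particular, the orbit space determines the transverse geometry of every proper groupoid, every minimal foliation, every singular Riemannian foliation, and every codimension-one foliation of a closed manifold without compact leaves. It need not do so for a foliation of a closed 3-manifold with two compact leaves. We also characterize lift-completeness among complete quasi-analytic pseudogroups.
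\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Group actions, pseudogroups and foliations all cut a manifold $M$ into orbits, and a Lie groupoid $G\rra M$ can describe each of these. When a compact group acts, the orbits are closed and their dimension may jump. When $M$ carries a minimal foliation, they have constant dimension and are all dense. The set of orbits $M/G$ is seldom a manifold, and in the second case its topology is trivial. It is always a diffeological space: a map into $M/G$ is smooth when it lifts locally to $M$.

Morita equivalent groupoids have diffeomorphic orbit spaces \cite{Wat22}. Miyamoto proved a converse for the \'etale groupoids that he calls lift-complete, whose definition we recall in Subsection \ref{sec:walls}.

\begin{theorem*}[{\cite[Theorem 1.1]{Miy23b}}]
Two lift-complete Lie groupoids are Morita equivalent if and only if their orbit spaces are diffeomorphic.
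\end{theorem*}

His main examples preserve an affine structure or a Riemannian metric. We want to treat groupoids that are not \'etale and preserve no structure. The conclusion must then change, since $SO(2)$ and $O(2)$ have the same orbits in the plane and their action groupoids are not Morita equivalent. So two operations leave the orbit space unchanged: passing to a Morita equivalent groupoid, and passing to a groupoid with the same orbits. We will show that, away from attracting orbits, these account for all diffeomorphisms of orbit spaces.

A \define{transverse equivalence} between $G\rra M$ and $H\rra N$ is a commutative diagram
\[
\begin{tikzcd}[row sep=small]
 & P \ar[dl,"a"'] \ar[dr,"b"] & \\
M \ar[d,"\pi"'] & & N \ar[d,"\pi"] \\
M/G \ar[rr,"F"] & & N/H
\end{tikzcd}
\]
in which $P$ is a manifold, $a$ and $b$ are surjective submersions, and $F$ is a bijection. Using local sections, one sees that $F$ is a diffeomorphism. The pullback groupoids $a^*G$ and $b^*H$ are Morita equivalent to $G$ and $H$, and they have the same orbits in $P$. Locally, a transverse equivalence identifies the slices of $G$ with those of $H$ by diffeomorphisms that match the orbits (Lemma \ref{lem:slices}). The same definition applies to singular foliations.

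A set is \define{saturated} if it is a union of orbits. A nonempty closed saturated set is \define{minimal} if each of its orbits is dense in it. In the statements below, $M/G$ and $N/H$ are orbit spaces of second-countable Lie groupoids or leaf spaces of singular foliations. Nothing more is assumed about $H$.

\begin{theorem}\label{thm:main}
Let $F:M/G\to N/H$ be a diffeomorphism.
\begin{description}
\item[(A)] If the closure of every orbit in $M$ is minimal, then $F$ is induced by a transverse equivalence.
\item[(B)] In general, there is a closed saturated set $E\subseteq M$ such that:
\begin{itemize}
\item $F$ is induced by a transverse equivalence over $M\smallsetminus E$;
\item $E$ lies in a countable union of hypersurfaces, so it is nowhere dense and has measure zero;
\item every nonempty closed saturated set $Z\subseteq E$ meets the closure of an orbit disjoint from $Z$.
\end{itemize}
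\end{description}
\end{theorem}

The hypothesis in (A) concerns only the topology of $M/G$. It says that $M/G$ does not contain the Sierpi\'nski space, the two-point space with one closed point. The conclusion already fails when $M/G$ is the Sierpi\'nski space (Example \ref{ex:sierpinski}). Hence no weaker topological condition that passes to subspaces would suffice. Together with a companion result for local subductions, Theorem \ref{thm:sub}, we obtain the following.

\begin{corollary}\label{cor:list}
Every diffeomorphism $M/G\to N/H$ is induced by a transverse equivalence if $G$ is any of the following:
\begin{enumerate}[label=(\alph*)]
\item a Lie groupoid or singular foliation with closed orbits, for instance a proper Lie groupoid;
\item a Lie groupoid or foliation all of whose orbits are dense;
\item an isometric action of a Lie group, proper or not;
\item a singular Riemannian foliation;
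\item a regular foliation with an invariant transverse volume;
\item a codimension-one foliation of a closed manifold with no compact leaf.
\end{enumerate}
\end{corollary}

Compact leaves cannot be allowed in (f), by Example \ref{ex:hirsch}. In the linear case we get a complete invariant in the strongest sense.

\begin{corollary}\label{cor:linear}
Let each of the Euclidean spaces $V$ and $W$ be partitioned into the orbits of a compact group of orthogonal transformations, or into the leaves of a singular Riemannian foliation with compact leaves, one of which is $\{0\}$. The two quotients are diffeomorphic near the origin, by a map preserving the origin, if and only if a linear isometry $V\to W$ carries one partition to the other.
\end{corollary}

The quotient metric does not have this property \cite{GL14,Rad14}. Finally, we return to Morita equivalence. A \define{flat wall} of a pseudogroup is an element $\psi$ with connected domain such that the set where $\psi$ agrees with the identity to infinite order disconnects this domain.

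\begin{theorem}\label{thm:walls}
A countably generated, complete, quasi-analytic pseudogroup is lift-complete if and only if it has no flat wall. In particular, two effective real-analytic actions of countable groups on connected manifolds are Morita equivalent if and only if their orbit spaces are diffeomorphic.
\end{theorem}

The first result of this kind in full generality for a class of quotients is due to Iglesias-Zemmour, Karshon and Zadka, for orbifolds \cite{IZKZ10}. It was extended to quasifolds in \cite{IZP21,KM22}, and to lift-complete groupoids in \cite{Miy23b}. All of these are \'etale. For compact groups, Iglesias-Zemmour distinguished the spaces $\R^n/O(n)$ by their dimension \cite{IZ07}. G\"urer and Iglesias-Zemmour showed that the orbit space determines the dimension of each slice, and studied its partition by local diffeomorphism type \cite{GIZ25}. Corollary \ref{cor:linear} identifies these types. Molino's transverse equivalence \cite{Mol88}, and its singular versions \cite{GZ19,Miy23a}, ask in addition that $a$ and $b$ have connected fibers. Miyamoto asked which singular foliations are determined in that sense by their leaf spaces \cite{Miy23a}. Example \ref{ex:veronese} shows that connected fibers are too much to ask even for singular Riemannian foliations of spheres.

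From these papers we take two ideas: composing local lifts of $F$ and $F^{-1}$ to get an orbit-preserving map, and studying such a map with Baire's theorem. There, a rigid structure is then used to show that the map is invertible. In our setting it can fail to be invertible, even for minimal pseudogroups. We instead apply Baire's theorem inside the set where $F$ does not lift, and use the stable manifold of the resulting map to produce an attracted orbit. Flat walls are suggested by an example of Karshon and Miyamoto \cite[Section 7]{KM22}.

Section \ref{sec:prelim} sets up a framework covering both groupoids and singular foliations. Section \ref{sec:maps} studies orbit-preserving maps and proves Theorem \ref{thm:walls}. Section \ref{sec:lifting} proves Theorem \ref{thm:main} and gives the examples. The corollaries are proved in Section \ref{sec:app}.

\section{Diffeology and orbit relations}\label{sec:prelim}

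Manifolds are Hausdorff and second-countable. The arrow space of a Lie groupoid is second-countable but need not be Hausdorff. We write $f:M\dra N$ for a smooth map defined on an open subset of $M$, and $f:(M,x)\dra(N,y)$ if moreover $f(x)=y$. A \define{transition} is a diffeomorphism between open subsets. A \define{hypersurface} is an embedded submanifold of codimension one.

\subsection{Diffeology}

We need only quotients of manifolds; see \cite{IZ13} for the general theory. Let $\pi:M\to X$ be the quotient map of an equivalence relation. A \define{plot} of $X$ is a map from an open subset of a Cartesian space that lifts locally to a smooth map into $M$. A map between such quotients is \define{smooth} if it takes plots to plots. It is then continuous for the quotient topologies.

A smooth map $F:X\to Y$ is a \define{local subduction} if, whenever $q$ is a plot of $Y$ and $q(r)=F(x)$, there is a plot $\tilde q$ of $X$, defined near $r$, with $F\tilde q=q$ and $\tilde q(r)=x$. Diffeomorphisms are local subductions, and so are composites of local subductions.

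\subsection{Lie groupoids and singular foliations}

\begin{definition}
A \define{family} on $M$ is a smooth map $\tau:\Omega\to M$, with $\Omega$ open in $\R^k\times M$ for some $k\ge0$, such that each $\tau_v:=\tau(v,\cdot)$ is a local diffeomorphism. An equivalence relation $R$ on $M$, written $\sim$, is an \define{orbit relation} if there are countably many families, called \define{generating}, such that $x\sim y$ exactly when $y=\tau_v(x)$ for some generating $\tau$ and some $v$. The classes of $R$ are its \define{orbits}.
\end{definition}

\begin{example}\label{ex:relations}
The orbits of a Lie groupoid $G$ form an orbit relation. Indeed, every arrow lies on a local bisection \cite[Proposition 5.3]{MM03}. Since the source map is a submersion, the arrow has a neighbourhood parametrized as $(v,x)\mapsto\sigma_v(x)$, with each $\sigma_v$ a local bisection. Countably many such neighbourhoods cover $G$, and we compose with the target map. Countably generated pseudogroups also give orbit relations, with $k=0$.

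A singular foliation in the sense of Stefan \cite{Ste74} is a partition into connected weakly embedded submanifolds with the following property. Each point on a leaf of dimension $d$ has a chart $B\times W$, with $B$ a ball in $\R^d$, in which every leaf is a union of sets $B\times\{w\}$. Translations of the first factor form a family. Choose countably many charts so that each point on a $d$-dimensional leaf lies in a chosen chart with $\dim B=d$. Finite composites of the translation families generate a relation whose classes are open in the leaves, hence equal to them. Note that these composites move points by flows tangent to the leaves.
\end{example}

From now on $R$ and $R'$ are orbit relations on $M$ and $N$. We write $\pi$ for both quotient maps. A map $f$ between subsets of $M$ is \define{orbit-preserving} if $f(x)\sim x$ for all $x$ in its domain.

Whenever $x\sim y$, some orbit-preserving transition takes $x$ to $y$. Consequently closures of saturated sets are saturated, and $\pi$ is a local subduction. In particular, if $F:M/R\to N/R'$ is smooth and $F\pi(x)=\pi(y)$, there is a map $\varphi:(M,x)\dra(N,y)$ with $\pi\varphi=F\pi$. We say that $\varphi$ \define{lifts} $F$, and use the same word for maps defined on submanifolds.

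\begin{definition}
A \define{span} over a smooth map $F:M/R\to N/R'$ is a manifold $P$ with submersions $a:P\to M$ and $b:P\to N$ such that $F\pi a=\pi b$. The \define{exceptional set} $E(F)$ consists of the points of $M$ that lie in the image of $a$ for no span.
\end{definition}

\begin{lemma}\label{lem:span}
The set $E(F)$ is closed and saturated. If $x\notin E(F)$ and $F\pi(x)=\pi(y)$, then some span has a point $q$ with $a(q)=x$ and $b(q)=y$. There is a single span for which $a(P)=M\smallsetminus E(F)$ and $b(P)=\pi^{-1}F\pi(M\smallsetminus E(F))$.
\end{lemma}

\begin{proof}
Submersions are open, so $E(F)$ is closed. Given a span and $q\in P$, we may shrink $P$ and compose $a$ and $b$ with orbit-preserving transitions. This moves $a(q)$ and $b(q)$ to any points in their orbits, which proves the first two assertions.

We may replace $P$ by a submanifold through $q$, of dimension at most $\dim M+\dim N$, on which $a$ and $b$ are still submersions. After multiplying by a Cartesian space, its dimension equals $\dim M+\dim N$. Countably many such spans suffice to cover both open sets in the statement. Take their disjoint union.
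\end{proof}

Thus a diffeomorphism $F$ is induced by a transverse equivalence over $M\smallsetminus E(F)$.

\section{Orbit-preserving maps}\label{sec:maps}

\subsection{Slices}

Let $D_x\subseteq T_xM$ be the union of the images of $\partial_v\tau(0,x)$, over all orbit-preserving families $\tau$ with $\tau_0=\id$ near $x$. It is a subspace, because $(v,v')\mapsto\tau_v\tau'_{v'}$ is again a family. Put $d(x):=\dim D_x$. We record two properties.
\begin{enumerate}[label=(D\arabic*)]
\item If $h$ is an orbit-preserving transition, then $dh(D_x)=D_{h(x)}$. In particular, $d$ is constant on orbits.
\item For any orbit-preserving family $\tau$, the image of $\partial_v\tau(v,x)$ lies in $D_{\tau_v(x)}$.
\end{enumerate}
The first follows by conjugating families by $h$, and the second by considering $u\mapsto\tau_{v+u}\tau_v^{-1}$. For a Lie groupoid or a singular foliation, $D_x$ is the tangent space to the orbit. It contains that space, and cannot have larger dimension, because the orbit is a second-countable immersed submanifold.

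Let $S$ be a submanifold through $x$ with $T_xS\oplus D_x=T_xM$. Choose an orbit-preserving family $\sigma$, with $\sigma_0=\id$ near $x$, such that $\partial_v\sigma(0,x)$ is an isomorphism from $\R^{d(x)}$ onto $D_x$. After shrinking $S$ and restricting $v$ to a small ball, $(v,s)\mapsto\sigma_v(s)$ is a diffeomorphism onto a neighbourhood $U$ of $x$. The second coordinate is an orbit-preserving submersion
\[
p:U\to S,\qquad p|_S=\id .
\]
We call $S$, with this projection, a \define{slice} at $x$. By (D2), $\ker dp_y\subseteq D_y$ for $y\in U$. So $d(y)\ge d(x)$, and if $d(y)=d(x)$ then $\ker dp_y=D_y$.

\begin{lemma}\label{lem:count}
Let $S$ be a slice at $x$, and let $C:=\{s\in S\mid d(s)=d(x)\}$. There are countably many orbit-preserving transitions $h_j:S\dra S$ such that, whenever $s\in C$, $s'\in S$ and $s\sim s'$, we have $s'=h_j(s)$ for some $j$. In particular, the orbit of $x$ meets $S$ in a countable set.
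\end{lemma}

\begin{proof}
Fix a generating family $\tau$. The pairs $(v,s)\in\R^k\times S$ for which $\tau_v(s)$ is defined and lies in $U$ form an open set. Write it as a countable union of products $B\times W$, where $B$ is a ball, with centre $v_0$ say. Put $h:=p\tau_{v_0}|_W$.

Let $s\in C\cap W$. For $v\in B$ we have $d(\tau_v(s))=d(x)$, so $\ker dp=D$ at $\tau_v(s)$. By (D2), $p\tau_v(s)$ does not depend on $v\in B$. By (D1), $d\tau_{v_0}$ carries the complement $T_sS$ of $D_s$ to a complement of $\ker dp$, so $dh_s$ is invertible. If $s'=\tau_v(s)$ lies in $S$, then $s'=p\tau_v(s)=h(s)$.

Cover the set where $dh$ is invertible by countably many open sets on which $h$ is a transition. Letting $\tau$ and $B\times W$ vary gives the $h_j$.
\end{proof}

For a regular foliation we have $C=S$, and by Example \ref{ex:relations} the $h_j$ are holonomy transitions.

\begin{lemma}\label{lem:slices}
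Let $F:M/R\to N/R'$ be a diffeomorphism, let $x\notin E(F)$, and let $F\pi(x)=\pi(y)$. For any slices $S$ at $x$ and $S'$ at $y$, some transition $(S,x)\dra(S',y)$ lifts $F$.
\end{lemma}

\begin{proof}
Take a span and a point $q$ as in Lemma \ref{lem:span}. Near $q$ we have submersions $\alpha:=pa$ and $\beta:=p'b$ to $S$ and $S'$. The map $\beta$ sends the manifold $\alpha^{-1}(x)$ into the intersection of $S'$ with the orbit of $y$. This set is countable, so $\beta$ is locally constant on $\alpha^{-1}(x)$. Hence $\ker d\alpha_q\subseteq\ker d\beta_q$, and by symmetry the kernels are equal. If $\sigma$ is a local section of $\alpha$ through $q$, then $\beta\sigma$ lifts $F$ and has invertible differential at $x$.
\end{proof}

\subsection{Two necessary lemmas}

The first lemma is a relative form of the Baire argument of \cite{KM22,Miy23b}.

\begin{lemma}\label{lem:baire}
In the setting of Lemma \ref{lem:count}, let $f:S\dra S$ be orbit-preserving. Let $A\subseteq C\cap\dom f$ be nonempty and locally closed in $S$. Then $f=h_j$ on a nonempty relatively open subset of $A$, for some $j$.
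\end{lemma}

\begin{proof}
The sets $\{s\in A\cap\dom h_j\mid f(s)=h_j(s)\}$ cover $A$, and each is a countable union of closed subsets of $A$. Since $A$ is locally compact, one of them has interior in $A$.
\end{proof}

If $C=S$, we may apply this to every open set $A$. So in that case $f$ agrees locally with the $h_j$ on a dense open set.

The second lemma is part of the strong stable manifold theorem. As the map is not invertible, we include the proof, which follows Perron's method \cite{Per29}.

\begin{lemma}\label{lem:perron}
Let $f:(\R^n,0)\dra(\R^n,0)$ have singular differential at $0$. Every neighbourhood $O$ of $0$ contains uncountably many points $w$ whose iterates $f^m(w)$ are all defined, lie in $O$, and converge to $0$.
\end{lemma}

\begin{proof}
Put $T:=df_0$ and $g:=f-T$. Split $\R^n=K\oplus I$ into $T$-invariant subspaces, with $T$ nilpotent on $K\neq0$ and invertible on $I$. Fix a norm on $I$, and $\lambda\in(0,1)$ with $\|(T|_I)^{-1}\|\le 1/(2\lambda)$. Choose a norm on $K$ with $\|T|_K\|\le\lambda/2$, and give $\R^n$ the maximum of the two norms. Choose $r>0$ so that the closed ball of radius $r$ lies in $O\cap\dom f$ and $g$ is $(\lambda/4)$-Lipschitz on it.

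Consider the complete metric space of sequences $(w_m)_{m\ge0}$ with $\|w\|:=\sup_m\lambda^{-m}|w_m|\le r$. For $\xi\in K$ with $|\xi|\le r/2$, define $\Lambda w$ by its components
\[
(\Lambda w)_m^K:=T^m\xi+\sum_{j<m}T^{m-1-j}g^K(w_j),\qquad
(\Lambda w)_m^I:=-\sum_{j\ge m}T^{m-1-j}g^I(w_j).
\]
Summing geometric series shows that $\Lambda$ is $\frac12$-Lipschitz, and $\|\Lambda0\|\le r/2$. So $\Lambda$ maps this space to itself and has a fixed point. The fixed point satisfies $w_{m+1}=f(w_m)$, $|w_m|\le r\lambda^m$ and $w_0^K=\xi$. Different $\xi$ give different $w_0$.
\end{proof}

\subsection{Lift-complete pseudogroups and flat walls}\label{sec:walls}

Let $\Psi$ be a countably generated pseudogroup on $M$. Its orbits are countable, so it is \define{lift-complete} in the sense of \cite{Miy23b} exactly when every orbit-preserving map $M\dra M$ is locally in $\Psi$. An effective \'etale groupoid is lift-complete when its pseudogroup is.

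We call $\Psi$ \define{complete} if any two points have neighbourhoods $V$ and $V'$ such that each germ of $\Psi$ with source in $V$ and target in $V'$ is the germ of an element defined on all of $V$. We call it \define{quasi-analytic} if two elements with the same connected domain are equal as soon as they agree on a nonempty open set.

For $\psi\in\Psi$, let $\Fl(\psi)$ be the set of points where $\psi$ and $\id$ have the same infinite jet. It is closed in $\dom\psi$. Thus $\psi$ is a flat wall when $\dom\psi$ is connected and $\dom\psi\smallsetminus\Fl(\psi)$ is disconnected.

\begin{proof}[Proof of Theorem \ref{thm:walls}]
Suppose that $\psi$ is a flat wall with domain $U$. Write $U\smallsetminus\Fl(\psi)=U_1\sqcup U_2$ with both parts open and nonempty. The map $f$ equal to $\psi$ on $U_1$ and to $\id$ elsewhere on $U$ is smooth and orbit-preserving. If it were locally in $\Psi$, then by quasi-analyticity the set where its germ is the identity would be open and closed in $U$. This set contains $U_2$ and misses $U_1$. So $\Psi$ is not lift-complete.

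Now suppose that there is no flat wall. We use this in the following form.
\begin{itemize}
\item[$(*)$] Let $\psi\in\Psi$ have connected domain $U$. Let $W\subseteq U$ be open, nonempty and not dense in $U$. If $U\cap\partial W\subseteq\Fl(\psi)$, then $\psi=\id$.
\end{itemize}
Indeed, otherwise $\Fl(\psi)$ is nowhere dense by quasi-analyticity, and $W$ and $U\smallsetminus\overline W$ disconnect its complement.

Let $f:U\to M$ be orbit-preserving, and let $K$ be the closed subset of $U$ where the germ of $f$ is not in $\Psi$. Assume $K\neq\emptyset$. By Baire's theorem, $f$ agrees with one element of $\Psi$ on a nonempty relatively open subset of $K$. After shrinking $U$ and composing with the inverse of that element, we may assume that $f=\id$ on $K\ne\emptyset$, and that $U$ and $f(U)$ lie in one chart. Then $K$ has no interior.

Let $x\in K$, and shrink $U$ to a sufficiently small connected neighbourhood of $x$. By completeness and quasi-analyticity, for each component $W$ of $U\smallsetminus K$ there is some $\psi_W\in\Psi$, defined on $U$, with $f=\psi_W$ on $W$. We make the choice of $x$ according to two cases.

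First suppose that all derivatives of $f-\id$ vanish on $K$, and take any $x\in K$. By continuity, $U\cap\partial W\subseteq\Fl(\psi_W)$ for each $W$. If some $W$ is dense, then $f=\psi_W$ on $U$. If none is, then $(*)$ gives $\psi_W=\id$ for all $W$, so $f=\id$. Either way $K$ is empty.

Otherwise, take a partial derivative of a component of $f-\id$, of least possible order, that is nonzero at some $x\in K$. Its order is positive. So some derivative of order one less vanishes on $K$ and has nonzero differential at $x$. Changing coordinates, we may take $U$ to be a ball about $x$ and $K$ to lie in a hyperplane $L$. On the two half-balls, $f$ agrees with elements $\psi_+$ and $\psi_-$ defined on $U$. These have the same infinite jet as $f$ along $L$. By $(*)$, applied on a smaller ball, $\psi_-^{-1}\psi_+=\id$ near $x$. So $f=\psi_+$ near $x$, which contradicts $x\in K$.

For the last assertion, take an effective analytic action of a countable group on a connected manifold. Distinct group elements have distinct infinite jets at every point. So the pseudogroup of the action is complete and quasi-analytic, it has no flat wall, and its germ groupoid is the action groupoid. Now apply the theorem of Miyamoto quoted in the Introduction.
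\end{proof}

This contains the criterion of \cite[Subsection 3.2]{Miy23b}. If $\Psi$ consists of solutions of a quasi-analytic differential equation, it has no flat wall, since the spliced map $f$ above would be another solution.

\section{Lifting maps of orbit spaces}\label{sec:lifting}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $F:M/R\to N/R'$ be a diffeomorphism, and let $Z\subseteq E(F)$ be nonempty, closed and saturated. There are a point $z\in Z$ and a slice $S$ at $z$ such that:
\begin{enumerate}[label=(\alph*)]
\item near $z$, the set $Z\cap S$ lies in a hypersurface of $S$;
\item $z$ is in the closure of an orbit disjoint from $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $x\in Z$ at which $d|_Z$ is largest, and a slice $p:U\to S$ at $x$. Since $d\ge d(x)$ on $U$, we have $d=d(x)$ on $Z\cap S$. In particular, $S$ is complementary to $D$ at every point of $Z\cap S$.

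Choose $y\in N$ with $F\pi(x)=\pi(y)$. Let $\varphi:(S,x)\dra(N,y)$ lift $F$. Lifting $F^{-1}$ and composing with $p$ gives a lift $\psi:(N,y)\dra(S,x)$ of $F^{-1}$. The composite $\psi\varphi$ is orbit-preserving and defined near $x$. Apply Lemma \ref{lem:baire} to $A:=Z\cap\dom(\psi\varphi)$. We get a point $z\in A$ and an orbit-preserving transition $h$ of $S$ with $\psi\varphi=h$ on a neighbourhood of $z$ in $Z\cap S$. Put
\[
\psi_1:=h^{-1}\psi,\qquad f:=\psi_1\varphi .
\]
Then $\psi_1$ is a lift of $F^{-1}$ defined near $\varphi(z)$. The map $f$ is orbit-preserving, and it fixes each point of $Z\cap S$ in some neighbourhood $O$ of $z$.

We claim that $df_z$ is singular. If not, $\psi_1$ is a submersion on a neighbourhood $U'$ of $\varphi(z)$. Then
\[
P:=\{(m,n)\in U\times U'\mid p(m)=\psi_1(n)\}
\]
is a manifold, and both of its projections are submersions. On $P$ we have $F\pi(m)=F\pi\psi_1(n)=\pi(n)$, so $P$ is a span over $F$. It contains $(z,\varphi(z))$, which contradicts $z\in E(F)$.

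Since $df_z\neq\id$, in local coordinates some component of $f-\id$ has nonzero differential at $z$. Near $z$, its zero set is a hypersurface containing $Z\cap S$. This proves (a).

By Lemma \ref{lem:perron}, there is a point $w\ne z$ in $O$ with $f^m(w)\to z$. It is not fixed by $f$, so it is not in $Z$. Its orbit is therefore disjoint from $Z$, and contains the sequence $f^m(w)$. This proves (b).
\end{proof}

We now prove the main theorem, for arbitrary orbit relations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (B), and put $E:=E(F)$. The first item is Lemma \ref{lem:span}, and the third is Proposition \ref{prop:key} (b).

For the second, let $O$ be the set of points near which $E$ is covered by countably many hypersurfaces. It is open and contains $M\smallsetminus E$. It is saturated, because orbit-preserving transitions preserve $E$. By second countability, $E\cap O$ is covered by countably many hypersurfaces. Suppose that $Z:=M\smallsetminus O$ is nonempty, and take $z$, $S$ and a hypersurface $\Sigma\subseteq S$ from Proposition \ref{prop:key} (a). Near $z$, the saturated set $Z$ lies in the hypersurface $p^{-1}(\Sigma)$. Since $E=Z\cup(E\cap O)$, this gives $z\in O$, a contradiction. So $O=M$.

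For (A), suppose that $E\ne\emptyset$. By (B), some $z\in E$ is in the closure of an orbit $\mathcal O$ disjoint from $E$. As $\overline{\mathcal O}$ is minimal, it equals the closure of the orbit of $z$, which lies in $E$. This is a contradiction, so $E=\emptyset$.
\end{proof}

Miyamoto's theorem also lifts surjective local subductions. Here is the corresponding statement beyond the \'etale case. Recall that a singular foliation is \define{Riemannian} if, for some metric, a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. We do not assume that the metric is complete. An \define{invariant transverse volume} for a regular foliation is a positive smooth density on its transversals that is preserved by holonomy.

\begin{theorem}\label{thm:sub}
Suppose that $R'$ has closed orbits, or is a singular Riemannian foliation, or is a regular foliation with an invariant transverse volume. Then every surjective local subduction $F:M/R\to N/R'$ has a span in which $a$ and $b$ are surjective.
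\end{theorem}

\begin{proof}
We first show that each $y\in N$ has a slice $S$ such that every orbit-preserving $f:(S,y)\dra(S,y)$ has invertible differential at $y$.

Suppose that the orbits are closed. If $df_y$ were singular, Lemma \ref{lem:perron} would give uncountably many points of $S$ whose orbits have $y$ in their closure. These points would lie in the orbit of $y$, contradicting Lemma \ref{lem:count}.

Suppose that there is an invariant transverse volume. By Lemma \ref{lem:baire}, $f$ is locally a holonomy transition on a dense open set. So it preserves the volume there, and by continuity everywhere. Thus $df_y$ is invertible.

Suppose that the foliation is Riemannian. Let $S$ be the image under $\exp_y$ of a small ball in the normal space to the leaf. We use two standard facts \cite[Chapter 6]{Mol88}. The regular points form an open dense set, on which the squared length $g_T$ of the normal component is a holonomy-invariant transverse metric. Also, by the homothety lemma, if $w$ is a small normal vector at $y$ and $\exp_y(w)$ is regular, then so is $\exp_y(tw)$ for $0<t\le1$.

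Near a regular point, $fp$ induces a map between local transversals. By Lemma \ref{lem:baire}, this map is locally a holonomy transition on a dense open set. Hence $(fp)^*g_T=g_T$ at all regular points. Let $\exp_y(w)$ be regular, and put $\gamma(t):=\exp_y(tw)$. This geodesic is orthogonal to the leaves, so for small $t>0$,
\[
|w|^2=g_T(\gamma'(t))=g_T((f\gamma)'(t))\le|(f\gamma)'(t)|^2 .
\]
Letting $t\to0$ gives $|df_yw|\ge|w|$. Since $p$ is orbit-preserving, regular points are dense in $S$. So the inequality holds for all $w$, and $df_y$ is invertible.

Now let $x\in M$, choose $y$ with $F\pi(x)=\pi(y)$, and take such a slice $S$ at $y$. Let $\varphi:(M,x)\dra(S,y)$ lift $F$. Since $F\pi$ is a local subduction, there is a map $\psi:(S,y)\dra(M,x)$ with $F\pi\psi=\pi$. Then $\varphi\psi$ is orbit-preserving, so $\varphi$ is a submersion near $x$. The fiber product of $\varphi$ and $p$ is a span that reaches $x$. Thus $E(F)=\emptyset$, and Lemma \ref{lem:span} finishes the proof.
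\end{proof}

\subsection{Examples and sharpness}

The first two examples show that the exceptional set can be nonempty, and that it can make the orbit space an incomplete invariant. We do not classify the transverse structures along it that yield a given orbit space.

\begin{example}\label{ex:sierpinski}
For $n\ge1$, the space $\R^n/GL(n,\R)$ is topologically the Sierpi\'nski space. For any $m,n\geq1$, the map $\R^n\to\R^m$ given by $x\mapsto(|x|^2,0,\dots,0)$ lifts the bijection of orbit spaces that matches the closed points. So all these orbit spaces are diffeomorphic. The slice at the origin has dimension $n$, so by Lemma \ref{lem:slices} no two of the actions are transversely equivalent.
\end{example}

\begin{example}\label{ex:hirsch}
We construct two codimension-one foliations of closed 3-manifolds that have diffeomorphic leaf spaces and are not transversely equivalent. Each has exactly two compact leaves. Let $\Gamma$ be the group of maps $t\mapsto9^kt+\beta$ of $\R$, with $k\in\Z$ and $\beta\in\Z[1/9]$.

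We start from Hirsch's foliation \cite{Hir75}. Let $\mathbb D$ be the closed unit disc, and embed the solid torus $\R/\Z\times\mathbb D$ in itself by
\[
e(t,\zeta):=\bigl(9t,\ \tfrac12e^{2\pi it}+\tfrac1{100}\zeta\bigr).
\]
Remove the interior of the image, and glue the two boundary tori by $e$. The foliation $dt=0$ descends to the resulting closed manifold, and its leaf space is $\R/\Gamma$. Now remove the two closed transversals $\zeta=\pm3/4$, and call the result $Q$. The leaf space is unchanged. The two ends of $Q$ have coordinates $(t,\theta,\rho)$, where $\theta$ and $\rho\in(0,\delta)$ are polar coordinates in the disc.

Given $c=(c_1,c_2)$ with $c_i>0$, take two copies $Q_\pm$ of $Q$. Join their $i$-th ends by a copy of $T^2\times(-\delta,\delta)$, with coordinates $(u,\theta,r)$, gluing the part $\pm r>0$ to $Q_\pm$ by
\[
t=u+c_i^{-1}\log|r|,\qquad\rho=|r|.
\]
The foliation extends as the kernel of $dr+c_ir\,du$. We get a foliation $\mathcal F_c$ of a closed manifold, with two torus leaves $T_1$ and $T_2$. As a set, its leaf space is
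\[
(\R/\Gamma)_+\sqcup(\R/\Gamma)_-\sqcup\{T_1,T_2\},
\]
whatever $c$ is. On the slice $u=\theta=0$ at $T_i$, a point $r\ne0$ represents the class of $c_i^{-1}\log|r|$ in the copy of $\R/\Gamma$ given by the sign of $r$.

Take $c=(1,1)$ and $c'=(1,3)$. The identity between the two leaf spaces is clearly a diffeomorphism away from $T_2$. At $T_2$, the map $r\mapsto r^3$ lifts it in both directions, because
\[
\tfrac13\log|r^3|=\log|r|,\qquad\log|r^3|=9\cdot\tfrac13\log|r| .
\]
So the leaf spaces are diffeomorphic.

Suppose that some diffeomorphism $F$ between them is induced by a transverse equivalence. The $T_i$ are the only closed points, so $F(T_i)=T_{j(i)}$ for a permutation $j$. Also, $F$ carries $(\R/\Gamma)_+$ onto one of the two copies of $\R/\Gamma$. By Lemma \ref{lem:slices}, $F$ lifts at $T_i$ to a transition $r\mapsto\lambda_ir+O(r^2)$ with $\lambda_i\neq0$. Restrict it to $r>0$ and express it in the coordinate $t$ on both sides. We get a transition $\varphi_i$, defined for all sufficiently negative $t$, with
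\[
\lim_{t\to-\infty}\varphi_i'(t)=c_i/c'_{j(i)} .
\]
Both $\varphi_1$ and $\varphi_2$ lift the same map $\R/\Gamma\to\R/\Gamma$. By Baire's theorem, on a dense open set they differ locally by elements of $\Gamma$. So $\varphi_1'/\varphi_2'$ takes values in $9^\Z$ on this set, and by continuity everywhere. Its limit at $-\infty$ is $3$ or $1/3$, which is impossible.
\end{example}

The last two examples show that the conclusion of Theorem \ref{thm:main} (A) cannot be strengthened to Molino or Morita equivalence.

\begin{example}\label{ex:veronese}
Let $T^2$ act on $S^3\subset\mathbb C^2$, and let $SO(3)$ act on the unit sphere $S^4$ of traceless symmetric matrices. The orbit spaces are intervals, of lengths $\pi/2$ and $\pi/3$. At each endpoint the slice is a disc partitioned into concentric circles. Rescaling by $2/3$ lifts to these slices, so it is a diffeomorphism of orbit spaces.

However, no transverse equivalence between these foliations has connected fibers. If $a$ has connected fibers and $L$ is a leaf, then $a^{-1}(L)\to L$ is onto on fundamental groups. The normal bundle of $a^{-1}(L)$ is the pullback of that of $L$, so one is orientable exactly when the other is. The singular leaves in $S^3$ are circles with trivial normal bundle. Those in $S^4$ are projective planes, whose normal bundles are not orientable.
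\end{example}

\begin{example}
Foliate the flat open M\"obius band by circles parallel to its core. Removing one point of the core does not change the diffeological leaf space, but it kills the only nontrivial holonomy group. So the two holonomy groupoids are not Morita equivalent. Both foliations are Riemannian, which shows that the statement about Riemannian foliations in \cite[Corollary 1.2]{Miy23b} needs a completeness assumption.
\end{example}

\section{Application to foliations and compact groups}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:list}]
In cases (a) and (b), orbit closures are minimal. They are also minimal in case (c): if $g_ny\to x$ for isometries $g_n$, then $g_n^{-1}x\to y$. So Theorem \ref{thm:main} (A) applies. Cases (d) and (e) follow from Theorem \ref{thm:sub}, applied to $F^{-1}$.

In case (f), suppose that $E(F)\ne\emptyset$. By compactness it contains a minimal set $Z$. Slices have dimension one, so Proposition \ref{prop:key} (a) gives a point $z$ isolated in $Z\cap S$. The leaf $L$ through $z$ is then open in $Z$, and $Z\smallsetminus L$ is closed and saturated. By minimality $Z=L$, so $L$ is a compact leaf. This contradicts the hypothesis.
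\end{proof}

For regular foliations, a transverse equivalence carries all the usual transverse structures, even when it does not match the holonomy groupoids.

\begin{corollary}
Suppose that two regular foliations have diffeomorphic leaf spaces, and that one of them is in the list of Corollary \ref{cor:list}. Then their holonomy-invariant transverse tensor fields and connections correspond bijectively. For instance, if one is Riemannian, transversely holomorphic or transversely symplectic, so is the other.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:baire}, an orbit-preserving transition between transversals is locally a holonomy transition on a dense open set. By continuity it preserves every invariant tensor field and connection. Now transport such structures by the transitions of Lemma \ref{lem:slices}. Two of these transitions differ by an orbit-preserving one, so the result is well defined. They conjugate holonomy transitions to orbit-preserving ones, so the result is invariant.
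\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
A linear isometry matching the partitions induces a diffeomorphism of the quotients. For the converse, let $\mathcal A$ be the algebra of polynomials on $V$ that are constant on orbits. It is graded, contains $|u|^2$, and separates the orbits. For groups this is classical. A foliation as in the statement is the cone over its restriction to the unit sphere, by the homothety lemma, and then the assertion is the theorem of Lytchak and Radeschi \cite{LR18}. Hence the orbit relation is closed in $V\times V$ and invariant under positive dilations. The same holds for $W$.

The algebra $\mathcal A$ is also closed under $(\alpha,\beta)\mapsto\langle\nabla\alpha,\nabla\beta\rangle$. For groups this is clear. For a foliation, this function is constant along regular leaves because the foliation is Riemannian. So every vector field tangent to the leaves annihilates it on a dense set, and therefore everywhere.

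Suppose that the quotients are diffeomorphic near the origin. Apply Theorem \ref{thm:main} (A) to the corresponding saturated open sets. By Lemma \ref{lem:slices}, there is a transition $\varphi:(V,0)\dra(W,0)$ such that $u\sim v$ if and only if $\varphi(u)\sim\varphi(v)$. Put $T:=d\varphi_0$. If $u\sim v$, then $\varphi(tu)/t\sim\varphi(tv)/t$ for small $t>0$, and so $Tu\sim Tv$. The same argument applies to $\varphi^{-1}$. Thus $T$ carries one partition to the other.

It remains to make $T$ an isometry. Let $\mathcal J$ be the space of symmetric operators $A$ on $V$ with $\langle Au,u\rangle\in\mathcal A$. It contains the identity and $B:=T^*T$, and is closed under $(A,A')\mapsto AA'+A'A$. So it contains every polynomial in $B$, including $\log B$. Differentiation along the gradient field $u\mapsto(\log B)u$ therefore preserves each graded piece of $\mathcal A$. These pieces are finite-dimensional, so the flow of this field preserves $\mathcal A$, and hence permutes the orbits. In particular $B^{-1/2}$ permutes the orbits, and $TB^{-1/2}$ is the required isometry.
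\end{proof}

By the linearization theorem \cite{CS13}, the orbit space of a proper Lie groupoid is diffeomorphic, near the orbit of $x$, to a neighbourhood of the origin in the quotient of the normal space at $x$ by the compact isotropy group. This gives a description of the Klein strata of \cite{GIZ25}, that is, of the classes of points with diffeomorphic pointed neighbourhoods.

\begin{corollary}
Two points in orbit spaces of proper Lie groupoids have diffeomorphic pointed neighbourhoods if and only if some linear isomorphism between their normal representations carries orbits onto orbits.
\end{corollary}

\end{document}
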